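# A convexity proof of Griffeth's theorems on standard modules of cyclotomic Cherednik algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffeth proved that the Dunkl–Opdam subalgebra acts triangularly on every standard module of the rational Cherednik algebra of $G(r,1,n)$, and he determined all submodules when the spectrum is simple. We give a short proof of both theorems. The basis is indexed by the alcoves in a convex cone, Griffeth's submodules correspond to half-spaces, and both theorems follow by walking along line segments.

## 1. The theorems

Fix a field $F\supseteq\mathbb C$ and parameters $\kappa,c,d_j\in F$, where $j\in\mathbb Z/r$ and $\sum d_j=0$. Let $\zeta=e^{2\pi i/r}$, and let $d$ be a polynomial with $d(\zeta^j)=d_j$. The group $W=G(r,1,n)$ is generated by $S_n$ and the diagonal reflections $\zeta_1,\dots,\zeta_n$. Write $s_{ij}=(i\,j)$, $s_i=s_{i,i+1}$ and

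$$s_{ij}^{(l)}=\zeta_i^ls_{ij}\zeta_i^{-l},\qquad R_{ij}=R_{ji}=\sum_{l=0}^{r-1}s_{ij}^{(l)}.$$

The rational Cherednik algebra $\mathbb H$ is generated by $F[x_1,\dots,x_n]$, $F[y_1,\dots,y_n]$ and $FW$. Conjugation by $S_n$ permutes the subscripts of the variables. Conjugation by $\zeta_i$ multiplies $x_i$ by $\zeta^{-1}$ and $y_i$ by $\zeta$, and fixes the other variables. The remaining relations are

$$[y_i,x_j]=c\sum_l\zeta^{-l}s_{ij}^{(l)}\quad(i\ne j),\qquad [y_i,x_i]=\kappa-d(\zeta_i)+d(\zeta^{-1}\zeta_i)-c\sum_{j\ne i}R_{ij}.$$

Let $\mathfrak t$ be the subalgebra generated by the $\zeta_i$ and the elements $z_i=y_ix_i+c\sum_{j<i}R_{ij}$.

Let $\lambda=(\lambda^0,\dots,\lambda^{r-1})$ be an $r$-partition of $n$. A box $b\in\lambda^j$ has component $\beta(b)=j$ and content $\operatorname{ct}(b)=\text{column}-\text{row}$. Put

$$\gamma(b)=d_{\beta(b)}+rc\operatorname{ct}(b).$$

Write $b\le b'$ if the boxes are in the same component and $b$ is weakly above and weakly left of $b'$. In a standard tableau $T$, the box containing $i$ is $T(i)$. The standard module $M=M(\lambda)$ is induced from the irreducible $W$-module $S^\lambda$, with the $y_i$ acting by zero.

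We use three standard facts, which already underlie the statements of the theorems.

* $M=F[x_1,\dots,x_n]\otimes S^\lambda$, by the PBW theorem [EG].
* The algebra $\mathfrak t$ is commutative [DO].
* $S^\lambda$ has a basis $v_T$, indexed by standard tableaux, such that (see [P])

$$\zeta_iv_T=\zeta^{\beta(T(i))}v_T,\qquad \sum_{j<i}R_{ij}v_T=r\operatorname{ct}(T(i))v_T.\tag{1}$$

For $\mu\in\mathbb Z^n$, let $\mu^-$ and $\mu^+$ be its nondecreasing and nonincreasing rearrangements. The longest permutation taking $\mu$ to $\mu^-$ is

$$w_\mu(i)=\#\{j:\mu_j<\mu_i\}+\#\{j\ge i:\mu_j=\mu_i\}.\tag{2}$$

On $\mathbb Z_{\ge0}^n$, write $\nu<\mu$ if $\nu^+$ is strictly dominated by $\mu^+$, or if $\nu^+=\mu^+$ and $w_\nu<w_\mu$ in Bruhat order. Put $M_{<\mu}=\sum_{\nu<\mu}x^\nu S^\lambda$. The vectors

$$e_{\mu,T}=x^\mu w_\mu^{-1}v_T,\qquad(\mu,T)\in\Gamma:=\mathbb Z_{\ge0}^n\times\operatorname{SYT}(\lambda),$$

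form a basis of $M$. The spectrum is *simple* if every generalized $\mathfrak t$-eigenspace of $M$ has dimension at most one.

**Theorem A** ([G1, Theorem 5.1]). *Put $b_i=T(w_\mu(i))$. For all parameters,*

$$\zeta_ie_{\mu,T}=\zeta^{\beta(b_i)-\mu_i}e_{\mu,T},$$

$$z_ie_{\mu,T}\in\bigl(\kappa(\mu_i+1)-\gamma(b_i)+d_{\beta(b_i)-\mu_i-1}\bigr)e_{\mu,T}+M_{<\mu}.$$

*If $\kappa,c,d_1,\dots,d_{r-1}$ are indeterminates, the spectrum is simple. Whenever the spectrum is simple, $e_{\mu,T}+M_{<\mu}$ contains a unique $\mathfrak t$-eigenvector $f_{\mu,T}$.*

For boxes $b,b'$ and an integer $k>0$, define two subspaces. In both definitions, $j=T^{-1}(b)$ and $j'=T^{-1}(b')$.

* $M_{b,k}$ is spanned by the $f_{\mu,T}$ with $\mu^-_j\ge k$.
* $M_{b,b',k}$ is spanned by the $f_{\mu,T}$ for which either $\mu^-_j-\mu^-_{j'}>k$, or $\mu^-_j-\mu^-_{j'}=k$ and $w_\mu^{-1}(j)<w_\mu^{-1}(j')$.

**Theorem B** ([G1, Theorem 7.5]). *Suppose $\kappa\ne0$ and the spectrum is simple.*

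(a) *$M_{b,k}$ is a submodule if and only if $\kappa k=\gamma(b)-d_{\beta(b)-k}$.*

(b) *If $b\le b'$, then $M_{b,b',k}=0$. Otherwise $M_{b,b',k}$ is a submodule if and only if*

$$k\equiv\beta(b)-\beta(b')\pmod r\quad\text{and}\quad\kappa k=\gamma(b)-\gamma(b')\pm rc.$$

(c) *Every submodule is a finite sum of finite intersections of the submodules in (a) and (b).*

The empty intersection is $M$ and the empty sum is $0$. The statement in [G1] does not separate the case $b\le b'$. That exception is necessary, since $0$ is a submodule for all parameters. The proof in [G1] takes $\kappa=1$ and $c\ne0$, while ours also covers $c=0$.

## 2. Earlier proofs and what is new

Both theorems are due to Griffeth. His is the only proof of Theorem B in full generality that I know, and the theorem is restated and used in [GN]. In [G2] he reindexed $\Gamma$ by pairs of integer fillings, which are related to the periodic tableaux of [SV].

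For $r=1$, Dunkl and Luque [DL] construct the eigenvectors with a Yang–Baxter graph. Also for $r=1$, Gorsky, Simental and Vazirani [GSV] obtain the weights from a Mackey filtration and analyse the standard modules at $c=m/n$ with $\gcd(m,n)=1$. Webster [W] treats weight modules for general $r$ through weighted KLR algebras.

We keep the intertwining operators of Cherednik and Knop–Sahi [KS], and normalize the generators of $\mathfrak t$ essentially as in [W]. The use of convex unions of chambers comes from Rodier [Ro] and Ram [Ra], who studied principal series and affine Hecke algebras.

What is new is the proof. We merge $\mu$ and $T$ into one *real* filling of $\lambda$, which allows the following replacements.

| In [G1] | Here |
|---|---|
| Expansion of Dunkl operators on monomials, and twisted Jucys–Murphy elements (Proposition 4.1, Theorem 5.1) | The recursion (9) |
| Young's orthonormal form, and intertwiner formulas proved generically and then specialized (Theorem 3.1(b), Lemma 5.3) | The identity $(s_i+a)(s_i-a)=1-a^2$ and Lemma 2, at the given parameters |
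| Analysis of the spectrum with separate row and column cases (Lemma 7.1) | A sign change around a cycle (Lemma 2) |
| Inversion sets and the inductive construction of paths (Lemmas 7.3 and 7.4) | A line segment (Lemma 1) |

No result of [G1] is used.

## 3. Commutation relations

These relations are known, but we include their proofs. Put

$$u_i=z_i-\kappa-d(\zeta^{-1}\zeta_i)=x_iy_i-d(\zeta_i)-c\sum_{j>i}R_{ij}.\tag{3}$$

The $u_i$ and $\zeta_i$ generate $\mathfrak t$. Let $\pi_i=\sum_l\zeta_i^l\zeta_{i+1}^{-l}$, so that $R_{i,i+1}=\pi_is_i=s_i\pi_i$. Conjugating (3) by $s_i$ gives

$$u_is_i=s_iu_{i+1}-c\pi_i,\qquad u_{i+1}s_i=s_iu_i+c\pi_i,\qquad u_js_i=s_iu_j\quad(j\ne i,i+1).\tag{4}$$

Let $\omega\in S_n$ be the cycle $j\mapsto j-1\pmod n$, and put $\Phi=x_n\omega$ and $\Psi=\omega^{-1}y_n$. Then $\mathfrak t$, the $s_i$, $\Phi$ and $\Psi$ generate $\mathbb H$, and

$$\Psi\Phi=z_1,\qquad\Phi\Psi=u_n+d(\zeta_n).\tag{5}$$

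Moreover, for $i<n$,

$$\zeta_i\Phi=\Phi\zeta_{i+1},\quad\zeta_n\Phi=\zeta^{-1}\Phi\zeta_1,\quad u_i\Phi=\Phi u_{i+1},\quad u_n\Phi=\Phi(u_1+\kappa).\tag{6}$$

The first two identities are immediate. For the third, $s_{in}^{(l)}x_i=\zeta^lx_ns_{in}^{(l)}$ gives

$$z_ix_n=x_n(z_i+cR_{in})=x_n\omega z_{i+1}\omega^{-1}.$$

For the fourth, (5) gives $u_n\Phi=(\Phi\Psi-d(\zeta_n))\Phi=\Phi(z_1-d(\zeta^{-1}\zeta_1))$.

## 4. The cone of real tableaux

In the space $\mathbb R^\lambda$ of real fillings $p$ of $\lambda$, consider the hyperplanes

$$H_{b,k}:\ p(b)=k,\qquad H_{b,b',k}:\ p(b)-p(b')=k\qquad(b\ne b',\ k\in\mathbb Z).$$

"Hyperplane" will always mean one of these. If a hyperplane misses the origin, we call the side away from the origin its *upper* side.

If $p$ lies on no hyperplane, number the boxes by decreasing fractional part:

$$p(b_i)=\mu_i+\theta_i,\qquad\mu_i\in\mathbb Z,\qquad1>\theta_1>\dots>\theta_n>0.$$

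Varying $\theta$ sweeps out a component of the complement of the hyperplanes. This open simplex is the *alcove* $A=[b_1,\dots,b_n;\mu]$. A *step* passes through one facet to a neighbouring alcove, and its *wall* is the hyperplane crossed. The steps from $A$ are as follows.

* Through $\theta_i=\theta_{i+1}$ we reach $s_iA$, obtained by swapping positions $i,i+1$ in both lists. The wall is $p(b_{i+1})-p(b_i)=\mu_{i+1}-\mu_i$.
* Through $\theta_1=1$ we reach $\phi A=[b_2,\dots,b_n,b_1;\ \mu_2,\dots,\mu_n,\mu_1+1]$. The wall is $p(b_1)=\mu_1+1$.
* Through $\theta_n=0$ we reach $\phi^{-1}A$. The wall is $p(b_n)=\mu_n$.

Let $C$ be the open convex cone defined by $p(b)>0$ for all $b$, and $p(b)<p(b')$ whenever $b'$ is immediately right of or immediately below $b$.

By (2), $p(b_i)$ is the $w_\mu(i)$-th smallest entry of $p$. So the tableau defined by $T(w_\mu(i))=b_i$ lists the boxes in increasing order of their entries. The alcove $A$ lies in $C$ exactly when $\mu\in\mathbb Z_{\ge0}^n$ and $T$ is standard. **We therefore identify $\Gamma$ with the set of alcoves in $C$**, and write $e_A$, $f_A$.

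The integer part of $p(T(j))$ is $\mu_j^-$, and its fractional part is $\theta_{w_\mu^{-1}(j)}$. Hence

$$\begin{aligned}M_{b,k}&=\operatorname{span}\{f_A:p(b)>k\text{ on }A\},\\ M_{b,b',k}&=\operatorname{span}\{f_A:p(b)-p(b')>k\text{ on }A\}.\end{aligned}\tag{7}$$

**Lemma 1.** *Any two alcoves in $C$ are joined by a sequence of steps in $C$ that crosses only the hyperplanes separating them, each once.*

*Proof.* Follow the segment between general points of the two alcoves. It stays in $C$ and avoids all intersections of two hyperplanes. ∎

Also, a hyperplane that meets $C$ is the wall of some step in $C$, because it contains a point of $C$ lying on no other hyperplane.

Give every alcove, whether or not it lies in $C$, the *weight* $\chi_A$ consisting of the scalars

$$\chi_A(u_i)=\kappa\mu_i-\gamma(b_i),\qquad\chi_A(\zeta_i)=\zeta^{\beta(b_i)-\mu_i}.\tag{8}$$

Call $H_{b,b',k}$ *resonant* if $k\equiv\beta(b)-\beta(b')\pmod r$ and $\kappa k=\gamma(b)-\gamma(b')$. By (8), a step through a resonant wall preserves the weight.

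**Lemma 2.** *Suppose $\kappa\neq0$. Distinct alcoves of $\mathbb R^\lambda$ with the same weight are separated by a resonant hyperplane.*

*Proof.* Choose points $p,q$ in the two alcoves with the same $\theta$. Let $\rho$ send the $i$-th box of the first alcove to the $i$-th box of the second. Equality of weights says that the integers $k_b=p(b)-q(\rho b)$ satisfy

$$\kappa k_b=\gamma(b)-\gamma(\rho b),\qquad k_b\equiv\beta(b)-\beta(\rho b)\pmod r.$$

If $\rho$ were the identity, we would get $p=q$. So $\rho$ has a nontrivial cycle.

For $b$ in this cycle, $H_{b,\rho b,k_b}$ is resonant. With $\Delta=q-p$, its defining function takes the values

$$q(b)-q(\rho b)-k_b=\Delta(b),\qquad p(b)-p(\rho b)-k_b=\Delta(\rho b).$$

These values are nonzero. Summing over the cycle gives $\sum\Delta(b)=-\sum k_b=0$, since $\sum\kappa k_b$ telescopes. Thus $\Delta(b)$ and $\Delta(\rho b)$ have opposite signs for some $b$, and the corresponding hyperplane separates $p$ from $q$. ∎

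## 5. Proof of Theorem A

**Triangularity.** Equation (1) gives $\zeta_je_A=\chi_A(\zeta_j)e_A$. By (3), it remains to show that

$$E_j(A):=(u_j-\chi_A(u_j))e_A$$

lies in $M_{<\mu}$. We show that it lies in

$$L_A=\sum x^\mu(x_h/x_g)^mS^\lambda,$$

where the sum runs over the hyperplanes $H_{b_g,b_h,m}$ with $m>0$ that have $A$ on their upper side.

This suffices, because each exponent $\nu$ occurring in $L_A$ satisfies $\nu<\mu$. Indeed, if $m<\mu_g-\mu_h$, then $\nu^+$ is strictly dominated by $\mu^+$. Otherwise $m=\mu_g-\mu_h$ and $g<h$, so $\nu=s_{gh}\mu$ and $w_\mu s_{gh}<w_\mu$. Passing to longest representatives of cosets of the stabilizer of $\mu^-$ preserves Bruhat order [BB, §2.5], so $w_\nu<w_\mu$.

If $\mu=0$, then $w_\mu(j)=n+1-j$, and (1) and (3) give $E_j(A)=0$.

For general $\mu$, walk from $(0,T)$ to $(\mu,T)$ by Lemma 1. No hyperplane through the origin separates these alcoves, and the origin is in the closure of the first. So every step is upward. It is either $A\to\phi A$, or $A\to s_iA$ with $\mu_i<\mu_{i+1}$.

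Such a step preserves $T$ and permutes the positions of the boxes by $\omega$ or $s_i$, respectively. Since $w_\mu^{-1}(j)$ is the position of $T(j)$, we have $e_{\phi A}=\Phi e_A$ or $e_{s_iA}=s_ie_A$. Now (6) and (4) give

$$E_j(\phi A)=\Phi E_{\omega^{-1}(j)}(A),\qquad E_j(s_iA)\in s_iE_{s_i(j)}(A)+Fe_A.\tag{9}$$

A hyperplane below $A$ remains below after an upward step, and the variables are permuted along with the boxes. Hence $\Phi L_A\subseteq L_{\phi A}$ and $s_iL_A\subseteq L_{s_iA}$. Finally, $e_A$ lies in the summand of $L_{s_iA}$ belonging to the wall just crossed. So (9) proves the claim by induction.

**Simple spectrum.** By triangularity, the spectrum is simple exactly when the weights $\chi_A$ for $A\subset C$ are distinct. For $\kappa\ne0$, Lemma 2 and the remarks before it give

$$\text{the spectrum is simple}\iff\text{no resonant hyperplane meets }C.\tag{10}$$

For indeterminate parameters, resonance forces $k=0$, $\beta(b)=\beta(b')$ and $\operatorname{ct}(b)=\operatorname{ct}(b')$. Such boxes are comparable, so the hyperplane misses $C$. Hence the spectrum is simple.

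**Eigenvectors.** Assume the spectrum is simple, and let $A=(\mu,T)$. For each $B=(\nu,S)$ with $\nu<\mu$, choose $t_B$ among the $u_j,\zeta_j$ with $\chi_A(t_B)\ne\chi_B(t_B)$. Put

$$P=\prod_B\frac{t_B-\chi_B(t_B)}{\chi_A(t_B)-\chi_B(t_B)}.$$

By triangularity, $P$ kills $M_{<\mu}$ and fixes $e_A$ modulo $M_{<\mu}$. Since $P$ commutes with $\mathfrak t$, the vector $f_A=Pe_A$ is an eigenvector. Any eigenvector in $e_A+M_{<\mu}$ has weight $\chi_A$, so it is fixed by $P$ and equals $f_A$. ∎

The formula for $P$ also shows that $f_A$ is the specialization of the generic eigenvector, as in [G1].

## 6. Proof of Theorem B

Assume $\kappa\ne0$ and that the spectrum is simple. Call $H_{b,k}$ or $H_{b,b',k}$, with $k>0$, a *barrier* if it satisfies the numerical conditions in part (a) or (b), respectively. A step in $C$ is *forbidden* if it goes downward through a barrier, and *allowed* otherwise. Put $f_B=0$ for alcoves $B$ outside $C$.

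**Lemma 3.** *Let $A\subset C$. Modulo $Ff_A$, the vectors $\Phi f_A$, $\Psi f_A$ and $s_if_A$ are multiples of $f_{\phi A}$, $f_{\phi^{-1}A}$ and $f_{s_iA}$, respectively. For a step in $C$, the multiple is zero exactly when the step is forbidden.*

*Proof.* **The operators $\Phi$ and $\Psi$.** The operator $\Phi=x_n\omega$ is injective on $M$. So by (6), $\Phi f_A$ is a nonzero multiple of $f_{\phi A}$.

The reverse step $\phi A\to A$ goes down through $H_{b,k}$, where $b=b_1$ and $k=\mu_1+1$. By (5),

$$\Psi\Phi f_A=\bigl(\kappa k-\gamma(b)+d_{\beta(b)-k}\bigr)f_A,$$

which vanishes exactly when this wall is a barrier.

If $\phi^{-1}A$ is outside $C$, then $\mu_n=0$, so $f_A\notin x_nM$. By (5), $\Phi\Psi f_A\in Ff_A\cap x_nM=0$. Hence $\Psi f_A=0$.

**The operator $s_i$.** Put $A'=s_iA$. The wall is $H=H_{b,b',k}$, where $b=b_{i+1}$, $b'=b_i$ and $k=\mu_{i+1}-\mu_i$. Put

$$\delta=\chi_A(u_{i+1})-\chi_A(u_i)=\kappa k-\gamma(b)+\gamma(b').$$

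Suppose first that $H$ is resonant. By (10) the step leaves $C$, so $H$ is one of the hyperplanes defining $C$. Then $k=0$ and $b,b'$ are adjacent boxes, so $0=\delta=\pm rc$. By (4), $s_if_A$ has weight $\chi_{A'}=\chi_A$. It therefore lies in $Ff_A$, as required.

Now suppose $H$ is not resonant. We may define

$$a=\begin{cases}rc/\delta&\text{if }k\equiv\beta(b)-\beta(b')\pmod r,\\0&\text{otherwise.}\end{cases}$$

The congruence says that $\chi_A(\zeta_i)=\chi_A(\zeta_{i+1})$. So $c\pi_if_A=a\delta f_A$ in both cases, and (4) gives

$$(u_i-\chi_A(u_{i+1}))(s_i-a)f_A=0=(u_{i+1}-\chi_A(u_i))(s_i-a)f_A.$$

The other $u_j$ commute with $s_i$, and $a=0$ unless the eigenvalues of $\zeta_i,\zeta_{i+1}$ agree. Hence $(s_i-a)f_A$ lies in the weight space of $\chi_{A'}$.

Suppose $A'$ is outside $C$. No resonant hyperplane separates $A'$ from $A$, or $A$ from any alcove in $C$. By Lemma 2, $\chi_{A'}$ is not a weight of $M$. So $s_if_A=af_A$.

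Suppose $A'\subset C$. Reversing the step changes $a$ to $-a$, so

$$(s_i-a)f_A=\alpha f_{A'},\qquad(s_i+a)f_{A'}=\alpha'f_A,\qquad\alpha\alpha'=1-a^2.$$

By symmetry we may assume $k\ge0$.

* If $k=0$, then $b,b'$ are incomparable, because $H$ meets $C$. Either they lie in different components and $a=0$, or their contents differ by at least $2$ and $a=1/(\operatorname{ct}(b')-\operatorname{ct}(b))$. In both cases $\alpha\alpha'\ne0$.
* If $k>0$, the step $A\to A'$ is upward, and $\mu<s_i\mu$ by §5. The monomial $x^{s_i\mu}$ occurs in $s_if_A$ but not in $f_A$, so $\alpha\ne0$. Thus $\alpha'=0$ exactly when $a^2=1$, that is, exactly when $H$ is a barrier. ∎

Since the spectrum is simple, every submodule is spanned by the $f_A$ it contains. Since $\mathfrak t$, the $s_i$, $\Phi$ and $\Psi$ generate $\mathbb H$, Lemma 3 gives the following criterion.

> For $X\subseteq\Gamma$, the span of $\{f_A:A\in X\}$ is a submodule if and only if no allowed step leaves $X$.

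**Parts (a) and (b).** Let $k>0$. If $b\le b'$, then $M_{b,b',k}=0$ by (7). In all other cases the relevant hyperplane $H$ meets $C$. For $H_{b,k}$, rescale any point of $C$. For $H_{b,b',k}$, first add a large constant to the entries in all boxes $\ge b$, making $p(b)>p(b')$, and then rescale.

By (7), the subspace in question is

$$M_H=\operatorname{span}\{f_A:A\text{ lies above }H\}.$$

The steps in $C$ leaving this set of alcoves are the downward steps through $H$, and at least one exists. So $M_H$ is a submodule exactly when $H$ is a barrier.

**Part (c).** For every alcove $A\subset C$, we claim that

$$\mathbb Hf_A=\bigcap_{H\text{ a barrier below }A}M_H.\tag{11}$$

The right side is a submodule containing $f_A$. Conversely, suppose it contains $f_B$. Then $B$ is above every barrier that is below $A$. The walk from $A$ to $B$ in Lemma 1 therefore crosses no barrier downward. All its steps are allowed, so $f_B\in\mathbb Hf_A$. This proves (11).

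Every submodule is a sum of submodules (11). There are only finitely many of these, because the boxes, the sign and the residue of $k$ modulo $r$ determine a barrier. ∎
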